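\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Unit vectors, bands and meridional rank of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the theorems of Baader, Blair and Kjuchukova that bridge number equals meridional rank for twisted links and for arborescent links of bipartite trees with non-zero even weights. The lower bounds come from labeling a diagram by unit vectors and counting dimensions. The upper bounds come from counting extrema directly, without Wirtinger numbers. In the arborescent case the argument needs no parity assumptions.
\end{abstract}
\maketitle

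\section{Introduction}

The bridge number $\beta(L)$ of a link $L$ is the least number of local maxima, in a fixed direction, of a link isotopic to $L$. The meridional rank $\mu(L)$ is the size of a smallest set of meridians generating $\pi_1(S^3\setminus L)$. One meridian per maximum suffices, so $\mu(L)\leq\beta(L)$. The meridional rank conjecture of Cappell and Shaneson~\cite[Problem 1.11]{Ki} predicts equality.

Known cases include Montesinos links~\cite{BZie}, torus links~\cite{RZ}, links with $\mu=2$~\cite{BZim} and, more recently, certain plats~\cite{BKP} and iterated Whitehead doubles~\cite{GGLW}. Baader, Blair and Kjuchukova~\cite{BBK} settled two large families. We give simpler proofs of both of their theorems.

Let $\Gamma$ be a connected plane graph with integer weights on its edges. Replace each vertex by a disk and each edge of weight $w$ by a band with $w$ signed half-twists. The result is a checkerboard surface $F$ for a diagram of the link $\partial F$. The surface and the link are called \emph{twisted} if all weights satisfy $|w|\geq2$ and the dual graph $\Gamma^\ast$ has no multiple edges. In~\cite{BBK} the diagram is also required to be reduced, which we will not need.

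\begin{theorem}[\cite{BBK}]\label{twisted}
If $L$ bounds a twisted surface whose graph divides the plane into $n$ regions, then $\mu(L)=\beta(L)=n$.
\end{theorem}

Next, let $T$ be a plane tree with integer weights on its vertices. Take an annulus with $w$ half-twists for each vertex of weight $w$, and plumb these annuli along the edges of $T$. The boundary is the \emph{arborescent link} $L(T)$; see~\cite{Ga,BS}. Vertices of valency at least three are \emph{branching points}, and $T$ is \emph{bipartite} in the sense of~\cite{BBK} if all distances between branching points are even. The one-vertex tree counts as having two leaves, like any other path.

\begin{theorem}\label{arbs}
Let $T$ be a weighted plane tree with $n$ leaves. Suppose that no two branching points are adjacent, and that $|w|\geq2$ at all vertices of valency at most two. Then $\mu(L(T))=\beta(L(T))=n$. In particular, this holds for bipartite trees with non-zero even weights.
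\end{theorem}

The last sentence is~\cite[Theorem 2]{BBK}. The extension to odd weights and odd distances appears to be new.

As in~\cite{BBK}, we read matching bounds on $\mu$ and $\beta$ off a diagram. There, the lower bounds rest on Brunner's quotients~\cite{Br}, presentations of two-bridge knot groups, and the reflection rank of Coxeter groups~\cite{FT}. The upper bounds are obtained by inductive constructions of coloring sequences, followed by the theorem that Wirtinger number equals bridge number~\cite{BKVV}. The later work~\cite{BBKM} on arborescent links also proceeds via Coxeter quotients and Wirtinger numbers. We use none of these results. Our lower bounds are linear algebra. Our upper bounds say that attaching a twisted band, or adding two tangles, costs one bridge. We take for granted only the Wirtinger presentation, Euler's formula and the standard diagram of an arborescent link.

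Several of the ideas have earlier sources. The dimension count in Proposition~\ref{lowerbound} is the one behind Cornwell's bound for KCH representations~\cite{Cor}; see also~\cite{GGLW}. The labeling of twisted links is Brunner's, written in the Tits representation. Computing the fraction of a rational tangle by Fox colorings is standard~\cite{KL}, and the ear decomposition in Section~\ref{sec-ears} goes back to Robbins~\cite{Ro}. Lifting a diagram by a height function underlies~\cite{BKVV}, and Lemma~\ref{band} is a geometric counterpart of the edge-adding step in~\cite[Section 4.1]{BBK}.

\section{Lower bounds on meridional rank via unit vectors}\label{lower}

Let $V$ be a finite-dimensional real vector space with a symmetric bilinear form, which may be indefinite or degenerate. A vector $a$ with $\langle a,a\rangle=1$ is a \emph{unit vector}. It defines the reflection $r_a(x)=x-2\langle x,a\rangle a$, an isometry of order two.

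\begin{definition}
A \emph{labeling} of a link or tangle diagram assigns to each strand a unit vector, up to sign, so that at every crossing with over-label $a$ the two under-labels are exchanged by $r_a$.
\end{definition}

\begin{proposition}\label{lowerbound}
If a diagram of $L$ has a labeling with $n$ linearly independent labels, then $\mu(L)\geq n$.
\end{proposition}

\begin{proof}
Since $r_{\pm r_a(b)}=r_ar_br_a^{-1}$, sending the Wirtinger generator of a strand labeled $a$ to $r_a$ defines a representation of $\pi_1(S^3\setminus L)$ on $V$. Suppose that $k$ meridians generate this group. Their images $g_1,\dots,g_k$ are conjugates of reflections, so each $g_i-1$ has rank one, and $U=\sum_i(g_i-1)V$ has dimension at most $k$. Each $g_i$ preserves $U$ and acts trivially on $V/U$, hence so does the whole group. Thus $2a=a-r_a(a)\in U$ for every label $a$, and $k\geq n$.
\end{proof}

Unit vectors $a,b$ with $\langle a,b\rangle=\cos\varphi\neq\pm1$ span a Euclidean plane, in which we can measure angles so that $a$ is at $0$ and $b$ is at $\varphi$. A label in this plane is an angle modulo $\pi$, and the condition at a crossing becomes Fox's rule: passing under $\alpha$ changes $\theta$ to $2\alpha-\theta$.

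\begin{lemma}\label{twist}
Angles $(\theta,\theta+\delta)$ at one end of a two-strand braid with $w$ half-twists extend to a labeling of the braid. The pair at the other end is obtained by adding $\pm w\delta$ to both angles, with a sign that depends only on the diagram.
\end{lemma}

\begin{proof}
One crossing changes the pair to $(\theta+\delta,\theta+2\delta)$ or to $(\theta-\delta,\theta)$, according to its handedness.
\end{proof}

\section{Upper bounds on bridge number via bands and tangles}\label{upper}

View a diagram $D$ of $L$ as an immersion of circles in the plane. A \emph{height function} for $D$ is a continuous, piecewise strictly monotone function $h$ on these circles which, at each crossing, is larger on the over-strand than on the under-strand. Using $h$ as third coordinate gives a link with diagram $D$. So $\beta(L)$ is at most the number of local maxima of $h$.

To \emph{attach a twisted band} to $D$, take an embedded rectangle in the plane which meets $D$ exactly in two opposite sides $I$ and $J$, free of crossings. Then replace $I\cup J$ by a two-strand braid running through the rectangle from $\partial I$ to $\partial J$.

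\begin{lemma}\label{band}
If $D$ has a height function with $k$ maxima, then any diagram obtained from $D$ by attaching a twisted band has one with $k+1$ maxima.
\end{lemma}

\begin{proof}
After narrowing the ends of the band, we may assume that $I$ and $J$ contain no extremum of $h$ and that $h(I)$ and $h(J)$ are disjoint, say with $I$ higher. Let both strands of the braid descend strictly from $\partial I$ to $\partial J$. They cross only each other and meet their crossings in the same order, so we can have them reach each crossing at nearly the same height, with the over-strand slightly higher. The lower endpoint of $I$ is now a maximum. The other three endpoints are not, since from each of them $h$ increases in at least one direction.
\end{proof}

For arborescent links we count extrema in the plane of the diagram instead. A \emph{tangle} is a diagram in a square with four ends NW, NE, SW, SE. The sum $s+t$ joins NE and SE of $s$ to NW and SW of $t$. The tangle $[w]$ consists of two horizontal strands with $w$ half-twists. Reflecting $t$ in the NW--SE diagonal, with over-strands remaining over-strands, gives a tangle $\overline t$. The \emph{closure} of $t$ joins NW to SW and NE to SE.

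By a planar isotopy, draw $t$ in a horizontal strip with NW on the top line and SW, SE, NE on the bottom line, from left to right. Call the last three ends the \emph{legs}. Let $\nu(t)$ be the least number of interior local minima in such a drawing.

\begin{lemma}\label{legs}
We have
$$\nu([0])=0,\qquad \nu(\overline t)=\nu(t),\qquad \nu(t+[w])\leq\nu(t),\qquad \nu(s+t)\leq\nu(s)+\nu(t)+1,$$
and the closure of $t$ has bridge number at most $\nu(t)+2$.
\end{lemma}

\begin{proof}
See Figure~\ref{fig}. The tangle $[0]$ is a descending arc and a cap. Exchanging left and right turns a drawing of $t$ into one of $\overline t$. Adding $[w]$ braids the two right legs. To draw $s+t$, hang $t$ from the right leg of $s$, and join the middle leg of $s$ to the left leg of $t$ by a cup. Finally, each of the two closing arcs needs one minimum, and a link has as many maxima as minima.
\end{proof}

\begin{figure}[ht]
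\centering
\begin{tikzpicture}[thick,scale=0.95]
\begin{scope}
\draw (0,2.7) to[out=-90,in=90] (0.7,0.8) -- (0.7,-0.2);
\draw (-0.7,-0.2) -- (-0.7,0.2) arc (180:0:0.35) -- (0,-0.2);
\node[above] at (0,2.7) {\tiny NW};
\node[below] at (-0.7,-0.2) {\tiny SW};
\node[below] at (0,-0.2) {\tiny SE};
\node[below] at (0.7,-0.2) {\tiny NE};
\end{scope}
\begin{scope}[xshift=3.7cm]
\draw (-0.7,1.75) rectangle (0.7,2.25);
\node at (0,2) {$s$};
\draw (0.6,0.75) rectangle (2,1.25);
\node at (1.3,1) {$t$};
\draw (0,2.25) -- (0,2.7);
\draw (-0.5,1.75) -- (-0.5,-0.2);
\draw (0.5,1.75) to[out=-90,in=90] (1.3,1.25);
\draw (0,1.75) -- (0,0.5) arc (180:360:0.4) -- (0.8,0.75);
\draw (1.3,0.75) -- (1.3,-0.2);
\draw (1.8,0.75) -- (1.8,-0.2);
\end{scope}
\begin{scope}[xshift=9cm]
\draw (-0.7,1) rectangle (0.7,1.5);
\node at (0,1.25) {$t$};
\draw (0,1.5) -- (0,1.8) arc (0:180:0.5) -- (-1,0.6) arc (180:360:0.25) -- (-0.5,1);
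\draw (0,1) -- (0,0.6) arc (180:360:0.25) -- (0.5,1);
\end{scope}
\end{tikzpicture}
\caption{The tangle $[0]$, the sum $s+t$, and the closure of $t$.\label{fig}}
\end{figure}

\section{The conjecture for twisted links}

Let $F$ be the surface built on a connected weighted plane graph $\Gamma$ with $n$ regions, the unbounded one included, and let $L=\partial F$.

\begin{lemma}\label{twisted-lower}
If $F$ is twisted, then $\mu(L)\geq n$.
\end{lemma}

\begin{proof}
Let $V$ have a basis of unit vectors $x_R$, one for each region $R$. For $R\neq S$, put $\langle x_R,x_S\rangle=\cos(\pi/w)$ if $R$ and $S$ share an edge of weight $w$, and $\langle x_R,x_S\rangle=0$ otherwise. This is well defined because $\Gamma^\ast$ has no multiple edges.

Outside the bands, the diagram consists of arcs on the boundaries of the disks. Label each arc by $x_R$, where $R$ is the region it faces. These labels extend over every band. If the band has the same region on both sides, use a constant label. If it separates $R$ from $S\neq R$, then $|w|\geq2$ ensures that $x_R$ and $x_S$ lie at angles $0$ and $\pi/w$ in a Euclidean plane. By Lemma~\ref{twist} the band shifts both angles by $\pm\pi$, so it has the same labels at both ends, as required. Every $x_R$ occurs, and Proposition~\ref{lowerbound} applies.
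\end{proof}

\begin{proposition}\label{twisted-upper}
For arbitrary weights, $\beta(L)\leq n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{twisted}]
Lemma~\ref{twisted-lower} and Proposition~\ref{twisted-upper} give $n\leq\mu(L)\leq\beta(L)\leq n$.
\end{proof}

Connectedness of $\Gamma$ matters only for the count of regions. For a disconnected graph, treat each component separately and take the orthogonal sum of the spaces $V$. Both bounds add, so again $\mu=\beta$.

\subsection{Proof of Proposition~\ref{twisted-upper}}\label{sec-ears}

If an edge disconnects $\Gamma$, untwist its band by repeatedly turning over the part of $F$ on one side, and merge the flat band with its two disks. This removes an edge and changes neither $L$ nor $n$. So we may assume that every edge lies on a cycle.

Now build $\Gamma$ from a single vertex. As long as the subgraph built so far is not all of $\Gamma$, pick a new edge starting on it, and follow a cycle through this edge until it first returns to the subgraph. Add the path just traversed. Each step splits one region in two, so there are $n-1$ steps. The bands and intermediate disks along each path form one long twisted band. Hence the diagram of $L$ arises from a circle by attaching $n-1$ twisted bands in turn. By Lemma~\ref{band}, it has a height function with $n$ maxima.\qed

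\section{The conjecture for trees without adjacent branching points}

Let $T$ be a weighted plane tree with $n$ leaves, and root it at a leaf. The branching points are then the vertices with at least two children. To a vertex $v$ with weight $w_v$ and children $v_1,\dots,v_k$, where $k\geq0$, associate the tangle
\begin{equation}\label{rec}
t_v=\overline{t_{v_1}+\dots+t_{v_k}+[\pm w_v]}.
\end{equation}
The sign alternates with the depth of $v$, to compensate for the reflections. The closure of the root tangle is the standard diagram of $L(T)$, in which horizontal and vertical twist regions alternate~\cite{Con,Ga,BS}.\footnote{Other plumbing conventions distribute the half-twists among the summands, or turn summands over. Flypes move all half-twists to the right at the cost of turning summands over, and by induction, turning $t_v$ over amounts to reordering children in its subtree. Our arguments hold for all orders and all signs, so the convention is immaterial.}

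Let $m_v$ be the number of childless vertices in the subtree rooted at $v$. At the root, this number is $n-1$.

\begin{proposition}\label{arb-upper}
For every tree $T$ and all weights, $\beta(L(T))\leq n$.
\end{proposition}

\begin{proof}
We show by induction, using Lemma~\ref{legs}, that $\nu(t_v)\leq m_v-1$. If $v$ is childless, then $\nu(t_v)=0$. Otherwise $\nu(t_v)\leq\sum_i(m_{v_i}-1)+(k-1)=m_v-1$. Closing the root tangle gives $\beta(L(T))\leq(n-2)+2$.
\end{proof}

The matching lower bound comes from the following labelings.

\begin{proposition}\label{arb-lower}
Let $T$ be as in Theorem~\ref{arbs}, and let $v$ have at most one child. There is a number $c_v\in(-1,1)$ with the following property. Given any space $V$ and unit vectors $a,b\in V$ with $\langle a,b\rangle=c_v$, one can adjoin $m_v-1$ new basis vectors to $V$, extend the form, and label $t_v$ so that both left ends carry $a$, both right ends carry $b$, and every new basis vector occurs as a label.
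\end{proposition}

\begin{proof}
We use induction on the size of the subtree at $v$. Walk down from $v$, stopping at the first vertex (possibly $v$) which is childless or is the parent of a branching point $u$. Put $s=[0]$ in the first case and $s=t_u$ in the second. By~\eqref{rec}, $t_v$ arises from $s$ by one or more operations $t\mapsto\overline{t+[w]}$, each with $|w|\geq2$.

We first label the part of $t_v$ outside $s$ by angles. For an angle $\delta$ to be chosen, say that the ends of a tangle have \emph{type} $(p,q)$ if
$$(\mathrm{NW},\mathrm{NE},\mathrm{SW},\mathrm{SE})=(0,\ p\delta,\ q\delta,\ (p+q)\delta).$$
Give the ends of $s$ type $(0,1)$. By Lemma~\ref{twist} the labels extend outwards, and each operation changes the type by
$$(p,q)\mapsto(q,\ p\pm wq),$$
independently of $\delta$. If $|p|<|q|$, then $|p\pm wq|\geq2|q|-|p|>|q|$. Hence the ends of $t_v$ have a type $(p,q)$ with $0<|p|<|q|$. Put
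$$\delta=\pi/q,\qquad c_v=\cos(p\pi/q)\in(-1,1),$$
and measure angles in the plane of $a$ and $b$ so that they lie at $0$ and $p\delta$. Since $q\delta=\pi$, the left ends of $t_v$ carry $a$ and the right ends carry $b$. The top ends of $s$ carry $a$, and its bottom ends carry the vector $y$ at angle $\pi/q$. As $|q|\geq2$, the vectors $a$ and $y$ are linearly independent.

If $s=[0]$, then $m_v=1$ and we are done. Otherwise, let $u_1,\dots,u_k$ be the children of $u$. Then $k\geq2$, and no $u_i$ is a branching point. It remains to label
$$\overline s=t_{u_1}+\dots+t_{u_k}+[\pm w_u]$$
with $a$ at the left ends and $y$ at the right ends. Put $x_0=a$ and $x_k=y$, adjoin new basis vectors $x_1,\dots,x_{k-1}$, and extend the form so that they are unit vectors and
$$\langle x_{i-1},x_i\rangle=c_{u_i}\qquad(i=1,\dots,k).$$
This is possible because $a$ and $y$ belong to a basis of $V$, and each condition prescribes a different new entry of the Gram matrix. Apply the induction hypothesis to $u_1,\dots,u_k$ in turn, labeling $t_{u_i}$ with $x_{i-1}$ on the left and $x_i$ on the right. Label all strands of $[\pm w_u]$ by $y$. Altogether we have adjoined $(k-1)+\sum_i(m_{u_i}-1)=m_v-1$ basis vectors, and each of them is a label.
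\end{proof}

\begin{proof}[Proof of Theorem~\ref{arbs}]
Apply Proposition~\ref{arb-lower} to the root $v$, with unit vectors $a,b$ in a Euclidean plane $V$ such that $\langle a,b\rangle=c_v$. The labeling passes to the closure, and it has $2+(n-2)$ linearly independent labels. By Propositions~\ref{lowerbound} and~\ref{arb-upper},
\[n\leq\mu(L(T))\leq\beta(L(T))\leq n.\qedhere\]
\end{proof}

The condition on branching points is necessary for the formula $\beta=n$. By~\cite{BBKM}, $\beta(L(T))\leq f+2$ whenever deleting $f$ edges from $T$ leaves no branching point. Deleting $d-2$ edges at each branching point of valency $d$ takes at most $n-2$ edges. If two branching points are adjacent, one edge serves for both, and so $\beta(L(T))<n$.

\end{document}
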